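\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\setlist[enumerate]{label=(\alph*),itemsep=2pt}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
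\newcommand{\bz}{\mathbf{z}}\newcommand{\one}{\mathbf{1}}\newcommand{\zero}{\mathbf{0}}
\newcommand{\balpha}{\boldsymbol{\alpha}}\newcommand{\E}{\mathbb{E}}
\newcommand{\din}{d^{\mathrm{in}}}\newcommand{\dout}{d^{\mathrm{out}}}

\title{Incentive Contracts and Negative Peer Effects:\\ The Sharp Range of the Centrality Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claveria-Mayol, Mil\'an and Oviedo-D\'avila show that optimal performance pay on a peer network is a linear transformation of Bonacich centralities when peer effects are positive, or negative and close enough to zero. We study their model for every negative peer effect $\lambda$ and every weighted, directed network, with no spectral assumption. Some optimal contract applies their rule to a subnetwork, and every optimal contract has a unique equilibrium. The rule applies to the whole firm whenever $|\lambda|\Delta\le 1/(2+\sqrt\kappa)$, where $\Delta$ is the largest degree, $\kappa=r\sigma^2/(1+r\sigma^2)$, $r$ is risk aversion and $\sigma^2$ is output risk. This constant is the best possible. Under any larger bound, it is NP-hard to approximate maximal profits within some fixed factor, and coNP-hard to decide whether the rule is optimal. We also find the exact constant for unweighted undirected networks of each maximum degree, and for regular networks. For hierarchies and all other bipartite networks, we give a fully polynomial approximation scheme for every $\lambda<0$.
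\end{abstract}

\noindent\textbf{JEL Codes:} C61, D23, D85, D86, L22

\section{Introduction}

Co-workers do not always push each other to work harder. Supermarket cashiers speed up near productive colleagues \citep{MM}, but workers in the egg plant studied by \citet{AM} slow down. In a workplace of the second kind, a bonus that raises one worker's effort lowers the effort of her neighbors. The firm can restore their effort with bonuses of their own, but it must then compensate them for the added risk. At some point it is cheaper to let some of them stay idle.

\citet{CMO}, henceforth CMO, study the design of linear wage contracts for risk-averse workers on a peer network. Their main result is a closed-form rule that ties each worker's performance pay to the Bonacich centralities of the workforce. We call it the \emph{centrality rule}. They prove it for peer effects $\lambda\ge0$ under two spectral assumptions. For $\lambda<0$, they show by continuity that it survives on some interval around zero, which depends on the network and which they compute numerically in examples. They note that outside this interval the firm contracts with a subnetwork, and they leave open how to select it.

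How far does the centrality rule extend, and what should the firm do once it fails? The difficulty is that profits are discontinuous. A worker with active neighbors needs a bonus of a definite size before she exerts any effort, so the firm saves a discrete risk premium by giving up on her. First-order and second-order conditions do not detect this saving. The rule can satisfy both spectral assumptions, induce positive effort from everyone, and still fail to maximize profits.

Our first result (Proposition~\ref{p:structure}) removes both spectral assumptions when $\lambda<0$. For any network, some optimal contract is the centrality rule on a set of active workers, and the matrices in that rule are automatically well defined. Although games of strategic substitutes often have many equilibria, every optimal contract has exactly one.

Second, we determine when the firm keeps everyone active (Propositions~\ref{p:test} and~\ref{p:range}). Let $\Delta$ be the largest weighted in-degree or out-degree, and let $\kappa=r\sigma^2/(1+r\sigma^2)$ measure the cost of risk. The centrality rule is the unique optimal contract on every network with
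\[
|\lambda|\Delta\le\frac1{2+\sqrt\kappa},
\]
and no larger constant has this property. Among unweighted undirected networks with a given maximum degree, the rule fails first on the star, and we compute exactly where.

Third, the same constant separates a closed-form solution from an intractable problem (Proposition~\ref{p:hard}). Under any larger bound on $|\lambda|\Delta$, maximal profits are NP-hard to approximate within some fixed factor. It is even coNP-hard to tell whether the centrality rule is optimal. Unless $\mathrm P=\mathrm{NP}$, therefore, no efficiently computable formula solves the selection problem in general.

Finally, we solve the selection problem to any desired accuracy, for every $\lambda<0$, on bipartite networks (Proposition~\ref{p:bip}). These include the hierarchies that motivate CMO. We also find the exact strength of peer effects beyond which the firm always selects a largest set of unlinked workers (Proposition~\ref{p:mis}).

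\bigskip
\noindent\textbf{Related Literature -} The model combines the linear contracts of \citet{HM} with the network game of \citet{BCZ}. Besides CMO, explicit optimal contracts with network spillovers are derived by \citet{CM}, who assumes positive peer effects, and by \citet{ABE}, who work in continuous time with real-valued effort. The decision to leave a worker idle does not arise in either paper. \citet{DGS23,DGS24} study complementarities in production under limited liability. The first of these papers also selects an active set, and finds that a maximum clique is optimal on unweighted networks.

Independent sets and multiple equilibria are familiar features of network games with substitutes \citep{BK,BKD}, and \citet{DHL} obtain independent sets as optimal targets for a seller of information. Our Proposition~\ref{p:mis} is of this kind, and follows quickly from the theorem of \citet{MS}. Our other results also cover much weaker interactions, at which the workers' game has a unique equilibrium under every contract.

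Selecting agents is known to be hard when the principal pays an exogenous cost per contract \citep{BDS}, and when actions are binary \citep{DEFK,FSS}. Here actions are continuous and the fixed cost arises from risk aversion, and we locate the exact point at which hardness begins. Our algorithm borrows the idea of optimizing over distributions and rounding with a common quantile from submodular minimization \citep{Bach}. That theory does not apply directly, because the risk premium prevents our objective from being supermodular even after one side of the network is reversed.

\medskip
\noindent\textbf{Roadmap -} Section~\ref{s:model} sets out the model and describes optimal contracts. Section~\ref{s:range} finds the range of the centrality rule. Section~\ref{s:select} studies the choice of active workers, and Section~\ref{s:concl} concludes. The Appendix contains the proofs.

\section{The Model}\label{s:model}

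\subsection{Basic Setup}

We use the baseline model of CMO. A risk-neutral firm employs workers $N=\{1,\dots,n\}$. Worker $i$ chooses a hidden effort $e_i\ge0$, and output is $X=\sum_ie_i+\varepsilon$ with $\varepsilon\sim\mathcal N(0,\sigma^2)$. She is paid $\beta_i+\alpha_iX$ and has constant absolute risk aversion $r$. Her certainty equivalent is
\[
\mathrm{CE}_i=\beta_i+\alpha_i\sum_je_j-\frac12e_i^2+\lambda e_i\sum_jg_{ij}e_j-\frac{r\sigma^2}2\alpha_i^2 .
\]
The network $\bG$ has $g_{ij}\ge0$ and $g_{ii}=0$, and may be weighted and directed. We call it \emph{simple} if it is undirected and unweighted. Let $\Delta$ be the largest of its row and column sums, and let $\bG_S$ be the subnetwork induced by $S\subseteq N$. We assume $r\sigma^2>0$ and write
\[
\kappa:=\frac{r\sigma^2}{1+r\sigma^2}\in(0,1).
\]
The firm chooses a contract and a pure Nash equilibrium of the resulting effort game. It maximizes expected output net of wages, subject to $\mathrm{CE}_i\ge0$ for all $i$. A worker is \emph{active} if $e_i>0$ and \emph{idle} otherwise.

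Let $\bC=(\bI-\lambda\bG)^{-1}$. CMO make two assumptions.

\begin{assumption}\label{a1} $\lambda\bG$ has spectral radius below $1$.\end{assumption}
\begin{assumption}\label{a2} $(\lambda\bG\bC)'(\lambda\bG\bC)$ has spectral radius below $1+r\sigma^2$.\end{assumption}

Their Proposition 1 states that, under these assumptions and for $\lambda\ge0$, the unique optimal incentives are given by the centrality rule
\begin{equation}\label{rule}
\balpha=\bW\bC'\one,\qquad \bW=\big[(1+r\sigma^2)\bI-(\lambda\bG\bC)'(\lambda\bG\bC)\big]^{-1}.
\end{equation}
For $\lambda>0$ neither assumption can be dropped.\footnote{If Assumption~\ref{a1} fails, no $\balpha\gg\zero$ has an equilibrium: multiply $\be\ge\balpha+\lambda\bG\be$ by a left Perron vector of $\bG$. If Assumption~\ref{a1} holds and Assumption~\ref{a2} fails, profits grow without bound as $\balpha$ moves along a Perron vector of $(\bG\bC)'\bG\bC$.} From now on $\lambda<0$, we impose neither assumption, and we write $\bA=(a_{ij}):=|\lambda|\bG$.

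\subsection{Optimal Incentive Contracts}

Best replies are $e_i=\max\{0,\alpha_i-(\bA\be)_i\}$. The firm sets each $\beta_i$ so that $\mathrm{CE}_i=0$, which leaves profits of
\[
\sum_i\Big(e_i-\frac12e_i^2-e_i(\bA\be)_i-\frac{r\sigma^2}2\alpha_i^2\Big).
\]
The unique cheapest way to implement $\be\ge\zero$ is to offer $\alpha_i=e_i+(\bA\be)_i$ to active workers and $\alpha_i=0$ to idle ones. Substitute these values and rescale effort to $\bx=(1+r\sigma^2)\be$. Profits become $F(\bx)/(2(1+r\sigma^2))$, where
\begin{equation}\label{F}
F(\bx)=\sum_i\phi\big(x_i,(\bA\bx)_i\big),\qquad \phi(x,y)=2x-x^2-2xy-\kappa y^2\,1_{\{x>0\}} .
\end{equation}
The firm's problem is to find $V:=\max_{\bx\ge\zero}F(\bx)$. We call $(\bA\bx)_i$ the \emph{exposure} of worker $i$. The last term of $\phi$ is the risk premium on the part of her bonus that only offsets this exposure. It acts as a fixed cost of keeping her active.

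\begin{example}[Two Workers]
Take two linked workers, $r\sigma^2=1$ and $\lambda=-1/2$. Both assumptions hold. The centrality rule gives $\alpha_i=6/17$, efforts $e_i=4/17$ and profits of $4/17$. Offering $\alpha_1=1/2$ and $\alpha_2=0$ earns $1/4$, which is more.
\end{example}

Let $\bC_S$ and $\bW_S$ be the matrices $\bC$ and $\bW$ computed on the subnetwork $\bG_S$.

\begin{proposition}[Optimal Incentives with Negative Peer Effects]\label{p:structure}
Take any $\lambda<0$ and any network $\bG$.
\begin{enumerate}
\item An optimal contract exists, and every optimal contract has exactly one Nash equilibrium.
\item Let $S$ be the active set of an optimal contract. If $\bG$ is directed, take $S$ to be minimal among such sets. Then $\bC_S$ exists, $\bG_S$ satisfies Assumption~\ref{a2}, and
\[
\balpha^*_S=\bW_S\bC_S'\one\gg\zero,\qquad \alpha_i^*=\beta_i^*=0\quad\text{for } i\notin S .
\]
\end{enumerate}
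\end{proposition}

CMO observe that corner solutions are interior solutions on a subnetwork. Part (b) adds that the formula on that subnetwork is valid however strong peer effects are. Part (a) shows that the firm does not need the power to select an equilibrium. If a second equilibrium $\bz$ existed alongside the intended $\bx$, the firm could aim for $\bz$ instead and withdraw the bonuses of those who stop working. We show that this would raise $F$ by at least $(1-\kappa)\|\bz-\bx\|^2$.

\section{The Range of the Centrality Rule}\label{s:range}

We say that the centrality rule \emph{applies} if \eqref{rule} is the unique optimal incentive vector and keeps every worker active. Let $\din_i=\sum_ja_{ij}$ and $\dout_i=\sum_ja_{ji}$ be worker $i$'s degrees, scaled by $|\lambda|$. The next result replaces a comparison of $2^n$ subnetworks by $n$ sufficient inequalities.

\begin{proposition}[A Worker-by-Worker Test]\label{p:test}
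Suppose $\din_i+\dout_i<1$ for all $i$. Then Assumptions~\ref{a1} and~\ref{a2} hold, and the centrality rule induces efforts $\be=\bC\bW\bC'\one\gg\zero$. The rule applies if
\begin{equation}\label{test}
(1-\din_i-\dout_i)\,e_i>\kappa\,\din_i\,(\bA\be)_i\qquad\text{for all } i .
\end{equation}
If these inequalities hold weakly, the rule is still optimal.
\end{proposition}

The test yields the best possible bounds in terms of degrees. For an integer $D\ge1$, let $\tau_D$ be the unique $t\in(0,1/2)$ that solves
\begin{equation}\label{tau}
(1-2t)^2=\kappa t^2\Big(1-\frac{1-\kappa t^2}D\Big).
\end{equation}
On $(0,1/2)$ the left side falls from $1$ to $0$, while the right side rises from $0$ and is increasing in $D$. Hence
\[
\tau_1=\frac1{1+\sqrt{1+\kappa}}>\tau_2>\tau_3>\cdots\ \longrightarrow\ \tau_\infty:=\frac1{2+\sqrt\kappa}.
\]
Note that $\tau_1$ is the positive root of $2t+\kappa t^2=1$. For $r\sigma^2=1$, the values of $\tau_1,\tau_2,\tau_3$ and $\tau_\infty$ are about $0.449$, $0.397$, $0.386$ and $0.369$.

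\begin{proposition}[Sharp Range]\label{p:range}
\leavevmode
\begin{enumerate}
\item The centrality rule applies on every network with $|\lambda|\Delta\le\tau_\infty$. More generally, it applies if $(1+\sqrt\kappa)\din_i+\dout_i\le1$ and $\dout_i<1$ for all $i$.
\item It applies on every simple network with maximum degree $\Delta\ge1$ if $|\lambda|\Delta<\tau_\Delta$. If $|\lambda|\Delta>\tau_\Delta$, every optimal contract on the star with $\Delta$ leaves has an idle worker. In particular, the constant $\tau_\infty$ in (a) cannot be raised.
\item Suppose all row and column sums of $\bG$ equal $\Delta$. Then the rule applies if $|\lambda|\Delta<\tau_1$. If $|\lambda|\Delta>\tau_1$ and $\bG$ is undirected, connected and bipartite, there are exactly two optimal contracts. Each offers $\alpha_i=1/(1+r\sigma^2)$ to one side and nothing to the other.
\end{enumerate}
\end{proposition}

The star is the worst case because the neighbors of its hub have nobody else to slow them down. They work hard, which makes the hub expensive to motivate and makes her own effort costly to the firm.

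The bounds do not depend on the size of the firm. They tighten as risk grows, with $\tau_\infty$ falling from $1/2$ to $1/3$, even though Assumption~\ref{a2} becomes easier to satisfy.

\begin{example}[Rings]
For a ring of four workers with $r\sigma^2=1$, CMO find numerically that the rule fails at about $\lambda=-0.225$. By part (c), the exact value is $-\tau_1/2=1-\sqrt{3/2}$, and it is the same for every ring of even length. At that point the firm moves directly from motivating everyone to motivating every second worker.
\end{example}

\section{Selecting the Active Workers}\label{s:select}

By Proposition~\ref{p:structure}, the firm only has to choose the active set. In the computational statements below, all inputs are rational numbers.

\subsection{General Networks}

The problem becomes hard as soon as the bound of Proposition~\ref{p:range}(a) is relaxed.

\begin{proposition}[Hardness Beyond the Threshold]\label{p:hard}
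Fix a rational $r\sigma^2>0$ and any $\tau>\tau_\infty$.
\begin{enumerate}
\item There are $\lambda<0$ and $\epsilon>0$ for which it is NP-hard to approximate maximal profits within a factor $1-\epsilon$ on simple networks with $|\lambda|\Delta\le\tau$.
\item On weighted undirected networks with $|\lambda|\Delta\le\tau$, it is coNP-hard to decide whether the centrality rule is optimal.
\end{enumerate}
Both statements hold for instances that satisfy Assumptions~\ref{a1} and~\ref{a2} and in which the centrality rule induces positive effort from every worker.
\end{proposition}

The proof uses many stars whose hubs are barely worth keeping. A few links between the stars then decide which hubs stay active. Part (b) also explains why Proposition~\ref{p:test} gives only a sufficient condition. Unless $\mathrm P=\mathrm{NP}$, no condition that can be checked in polynomial time is both necessary and sufficient.

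\subsection{Hierarchies and Other Bipartite Networks}

A network is \emph{bipartite} if $N$ splits into two sides $L$ and $R$ with $g_{ij}=0$ whenever $i$ and $j$ are on the same side. A hierarchy in which peer effects run between adjacent levels, upward or downward, is bipartite. So is a firm with two divisions whose members interact only across the divide.

\begin{proposition}[Bipartite Networks]\label{p:bip}
Take any $\lambda<0$ and any bipartite network, possibly weighted and directed.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$, a contract that has a unique equilibrium and earns at least a fraction $1-\epsilon$ of maximal profits can be computed in time polynomial in $1/\epsilon$ and the length of the input $(\bG,\lambda,r\sigma^2)$.
\item Some optimal contract is invariant under all automorphisms of $\bG$ that preserve each side.
\end{enumerate}
\end{proposition}

The proof lets the firm randomize efforts, and also lets it insure each worker against the resulting variation in her exposure. This relaxed problem can be approximated by a linear program. The insurance looks valuable, since $\phi$ is concave in exposure. However, the firm does better by fixing the worker's bonus and letting her effort absorb the variation. On a bipartite network the randomization can then be removed too, so the relaxation has the same value as the original problem.

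For part (b), consider a tree in which spans of control and link weights depend only on the level. The firm loses nothing by offering one contract per level, so it switches whole levels on or off.

\subsection{Strong Peer Effects}

The constant $\tau_1$ also marks the point beyond which linked workers are never both active. A set of workers is \emph{independent} if no two of them are linked.

\begin{proposition}[Independent Sets]\label{p:mis}
If $\bG$ is simple and $|\lambda|>\tau_1$, the optimal contracts are exactly those that offer $\alpha_i=1/(1+r\sigma^2)$ to a maximum independent set and nothing to anyone else. If $|\lambda|<\tau_1$, this fails for two linked workers.
\end{proposition}

On a triangle with $|\lambda|>\tau_1$, the firm therefore motivates just one of three identical workers. The equal treatment in Proposition~\ref{p:bip}(b) does not extend to general networks.

\section{Concluding Remarks}\label{s:concl}

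With negative peer effects, the centrality rule is guaranteed on all networks exactly up to $|\lambda|\Delta=1/(2+\sqrt\kappa)$. Beyond that point it still sets the pay of active workers. Finding those workers is intractable in general, but can be done to any accuracy in hierarchies.

Our algorithm for bipartite networks is an approximation scheme, and we do not give an exact polynomial-time algorithm. We have also kept CMO's restrictions to linear wages and to peer effects of one sign. It would be useful to know the corresponding thresholds when some links encourage effort and others discourage it, and when production is modular or wages are benchmarked.

\appendix
\section{Proofs}

We identify a vector indexed by $S$ with the vector on $N$ that vanishes outside $S$. Define
\[
\bQ_S:=\bI+\bA_S+\bA_S'+\kappa\bA_S'\bA_S=(\bI+\bA_S)'(\bI+\bA_S)-(1-\kappa)\bA_S'\bA_S .
\]
For $\bz\ge\zero$ vanishing outside $S$, equation \eqref{F} reads
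\begin{equation}\label{FQ}
F(\bz)=2\,\one'\bz-\bz'\bQ_S\bz+\kappa\sum_{i\in S:\,z_i=0}(\bA\bz)_i^2 .
\end{equation}
Call $\bz\ge\zero$ \emph{stationary} if $\bQ_S\bz=\one$, where $S$ is its support. In that case $F(\bz)=\one'\bz$.

\subsection{Proof of Proposition \ref{p:structure}}

The function $\phi$ is upper semicontinuous and $\phi(x,y)\le2x-x^2$, so $F$ has a maximizer. A single active worker earns $1$, so $V\ge1$. Let $\bx$ be any maximizer and $S$ its support. The first-order and second-order conditions in the coordinates of $S$ show that $\bx$ is stationary and $\bQ_S$ is positive semidefinite. For $\bz=\bx+\bh\ge\zero$ vanishing outside $S$, \eqref{FQ} then gives
\begin{equation}\label{expand}
F(\bz)-F(\bx)=-\bh'\bQ_S\bh+\kappa\sum_{i\in S:\,z_i=0}(\bA\bz)_i^2 .
\end{equation}

(a) Let $\bz$ be any rescaled equilibrium of the optimal contract that implements $\bx$, and let $\bh=\bz-\bx$. Workers outside $S$ have $\alpha_i=0$, so $z_i=0$. For $i\in S$ we have $z_i=\max\{0,x_i-(\bA\bh)_i\}$. Write
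\[
\bh'\bQ_S\bh=\sum_{i\in S}\big[h_i^2+2h_i(\bA\bh)_i+\kappa(\bA\bh)_i^2\big].
\]
If $z_i>0$, then $(\bA\bh)_i=-h_i$ and the $i$th term equals $-(1-\kappa)h_i^2$. If $z_i=0$, then $h_i=-x_i$ and $x_i\le(\bA\bh)_i\le(\bA\bz)_i$, so the term is at most $-h_i^2+\kappa(\bA\bz)_i^2$. By \eqref{expand}, $F(\bz)-F(\bx)\ge(1-\kappa)\|\bh\|^2$. Since $\bx$ is a maximizer, $\bh=\zero$.

(b) Suppose $\bQ_S\bh=\zero$ for some $\bh\ne\zero$. Then $\one'\bh=\bx'\bQ_S\bh=0$, so $\bh$ has entries of both signs. Scale it by a positive number so that $\bz=\bx+\bh$ is nonnegative and has a zero in $S$. By \eqref{expand}, $\bz$ is a maximizer with smaller support. This is impossible if $S$ is minimal. If $\bG$ is undirected, $\bQ_S$ is block diagonal over the components of $\bG_S$, and we can take $\bh$ supported on one component. There $\bz$ has both zero and positive entries, so some $i\in S$ has $z_i=0<(\bA\bz)_i$. Then $F(\bz)>F(\bx)$, which is again impossible.

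Thus $\bQ_S$ is positive definite. So is $(\bI+\bA_S)'(\bI+\bA_S)$, and $\bC_S$ exists. Moreover,
\begin{equation}\label{WQ}
(1+r\sigma^2)\,\bC_S'\bQ_S\bC_S=(1+r\sigma^2)\bI-(\bA_S\bC_S)'(\bA_S\bC_S).
\end{equation}
The left side is positive definite, which gives Assumption~\ref{a2} on $\bG_S$, and the right side is $\bW_S^{-1}$. Finally, $\balpha_S^*=(\bI+\bA_S)\bx/(1+r\sigma^2)\gg\zero$. Substituting $\bx=\bQ_S^{-1}\one$ and using \eqref{WQ} gives $\balpha^*_S=\bW_S\bC_S'\one$. \qed

\subsection{Proof of Proposition \ref{p:test}}

For a stationary $\bz$ with support $S$, define
\[
\by=\bA\bz,\qquad p_i=(z_i+\kappa y_i)\,1_{\{i\in S\}},\qquad \bw=\bA'\bp .
\]
Stationarity says that $z_i+y_i+w_i=1$ for $i\in S$. All these terms are nonnegative, so
\begin{equation}\label{bounds}
0\le z_i\le p_i\le1,\qquad y_i\le\din_i,\qquad w_i\le\dout_i\qquad\text{for all } i\in N .
\end{equation}

\begin{lemma}\label{l:id}
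Let $\bz$ and $\bx$ be stationary with supports $S\subseteq T$, and let $\by$ and $\bw$ be computed from $\bz$. Then
\[
F(\bx)-F(\bz)=\sum_{i\in T\setminus S}\big[x_i(1-y_i-w_i)-\kappa\,y_i\,(\bA\bx)_i\big].
\]
\end{lemma}

\begin{proof}
Since $\bQ_T\bx=\one$,
\begin{align*}
\one'\bz=\bx'\bQ_T\bz&=\bx'\bz+\bx'\by+\bz'\bA\bx+\kappa\sum_{i\in T}y_i(\bA\bx)_i\\
&=\bx'(\bz+\by+\bw)+\kappa\sum_{i\in T\setminus S}y_i(\bA\bx)_i .
\end{align*}
Subtract this from $\one'\bx$, and use $z_i+y_i+w_i=1$ on $S$ and $z_i=0$ outside $S$.
\end{proof}

\begin{lemma}\label{l:pos}
Suppose $\din_i+\dout_i<1$ for all $i$. For every $S$, the matrix $\bQ_S$ is positive definite and $\bx^S:=\bQ_S^{-1}\one$ is the unique stationary profile with support $S$. For $i\in S$, it satisfies $x_i^S\ge1-\din_i-\dout_i$.
\end{lemma}

\begin{proof}
Replace $\bA$ by $\theta\bA$ with $\theta\in[0,1]$. The matrix $\bI+\theta(\bA_S+\bA_S')$ is strictly diagonally dominant, so $\bQ_S$ is positive definite for every such $\theta$. Hence the solution of
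\[
\bx+\theta\bA_S\bx+\theta\bA_S'(\bx+\kappa\theta\bA_S\bx)=\one
\]
is continuous in $\theta$, and it equals $\one$ at $\theta=0$. Whenever it is nonnegative, the equation gives $\bx+\kappa\theta\bA_S\bx\le\one$, and then $x_i\ge1-\din_i-\dout_i>0$. So no coordinate reaches zero as $\theta$ rises to $1$.
\end{proof}

Assumption~\ref{a1} holds because the row sums of $\bA$ are below $1$. By Lemma~\ref{l:pos} and \eqref{WQ}, Assumption~\ref{a2} holds and the centrality rule implements $\bx=\bx^N\gg\zero$. This is its only equilibrium, because the best-reply map is a contraction. Let $\bz$ be a maximizer of $F$, with support $S$. It is stationary, so Lemma~\ref{l:id} and \eqref{bounds} give
\[
F(\bx)-F(\bz)\ge\sum_{i\notin S}\big[(1-\din_i-\dout_i)x_i-\kappa\,\din_i(\bA\bx)_i\big].
\]
Under the weak form of \eqref{test} each term is nonnegative, so $\bx$ is a maximizer. Under the strict form we must have $S=N$, so $\bz=\bx$. \qed

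\subsection{Proof of Proposition \ref{p:range}}

(a) The first condition implies the second, so assume the second. Put $c_i=1-\din_i-\dout_i$. Then $c_i>0$ and $c_i\ge\sqrt\kappa\,\din_i$. Let $\bx=\bx^N$. If $\din_i=0$, inequality \eqref{test} is immediate. Otherwise some $j$ has $a_{ij}>0$. Then $w_j>0$, so $x_j<1$ and $(\bA\bx)_i<\din_i$. By Lemma~\ref{l:pos},
\[
c_ix_i\ge c_i^2\ge\kappa(\din_i)^2>\kappa\,\din_i(\bA\bx)_i .
\]
Proposition~\ref{p:test} completes this part.

\medskip
(b) Write $\delta=|\lambda|$. Consider a star with $D$ leaves, and put $t=\delta D$ and $s=\delta^2D=t^2/D$. Suppose $t<1/2$. Let $\bar x$ and $\bar y$ be the hub's effort and exposure in the stationary profile with full support. The equations of the hub and of the leaves give
\[
(1+\kappa s)\bar x+2\bar y=1,\qquad 2s\bar x+(1+\kappa s)\bar y=t .
\]
When only the leaves are active, each has $z_j=p_j=1$, and the hub has $y_i=w_i=t$. By Lemma~\ref{l:id}, the gain from activating the hub is
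\begin{equation}\label{Gamma}
\Gamma:=(1-2t)\bar x-\kappa t\bar y=\frac{(1-2t)^2-\kappa t^2+\kappa s(1-\kappa t^2)}{(1+\kappa s)^2-4s}.
\end{equation}
The denominator is positive because $4s<1$. By \eqref{tau}, $\Gamma$ has the sign of $\tau_D-t$.

\begin{lemma}\label{l:star}
Let $\bG$ be simple, $t=\delta D<1/2$, $\bx$ stationary and $i$ active. If $i$ has at most $D$ active neighbors, then $x_i\ge\bar x$ and $(\bA\bx)_i\le\bar y$. If $i$ has at least $D$ active neighbors whose only neighbor is $i$, then $x_i\le\bar x$ and $(\bA\bx)_i\ge\bar y$.
\end{lemma}

\begin{proof}
Compute $\by,\bp,\bw$ from $\bx$, and set
\[
\bv_j=\begin{pmatrix}x_j\\p_j\end{pmatrix},\qquad \bu_j=\begin{pmatrix}y_j\\w_j\end{pmatrix},\qquad \bK=\begin{pmatrix}1&1\\1-\kappa&1\end{pmatrix}.
\]
Then $\bu_j=\delta\sum_\ell g_{j\ell}\bv_\ell$, and $\bv_j=\one-\bK\bu_j$ for active $j$. An active neighbor $j$ of $i$ thus has $\bv_j\le\one-\delta\bK\bv_i$, with equality if $i$ is her only neighbor. The right side is nonnegative, since $\bv_i\le\one$ and $2\delta<1$. In the first case we obtain $\bu_i\le t(\one-\delta\bK\bv_i)$, that is,
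\[
(\bI-s\bK^2)\bu_i\le t\one-s\bK\one .
\]
In the second case the inequality is reversed, and at the hub of the star it is an equality. The row sums of $s\bK^2$ are at most $4s<1$, so $(\bI-s\bK^2)^{-1}$ is entrywise nonnegative. Hence $\bu_i$ is at most its value at the hub of the star in the first case, and at least that value in the second. The claims follow from $x_i=1-y_i-w_i$.
\end{proof}

Take $D=\Delta$. If $t<\tau_\Delta$, then $\bx=\bx^N$ satisfies
\[
(1-2\din_i)x_i-\kappa\,\din_i(\bA\bx)_i\ge(1-2t)\bar x-\kappa t\bar y=\Gamma>0
\]
for every $i$, and the rule applies by Proposition~\ref{p:test}. Now let $t>\tau_\Delta$, and suppose that a maximizer $\bx$ on the star has full support. By Lemma~\ref{l:id}, its gain over activating only the leaves is $(1-2t)x_i-\kappa t(\bA\bx)_i$, where $i$ is the hub. For $t<1/2$ this is $\Gamma<0$. For $t\ge1/2$ it is negative because $(\bA\bx)_i>0$. Both cases contradict optimality.

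\medskip
(c) Put $t=|\lambda|\Delta$. For $t<1/2$ we have $\bx^N=\one/(1+2t+\kappa t^2)$, and \eqref{test} reads $1-2t>\kappa t^2$, or $t<\tau_1$. At $t=\tau_1$ the test holds weakly, so $V=n/2$.

Now let $t>\tau_1$. For fixed $\bx$, the value $F(\bx)$ is nonincreasing in $|\lambda|$, and it is strictly decreasing unless the support of $\bx$ is independent. Thus $F(\bx)\le n/2$, with strict inequality unless the support is independent. On an independent support $F(\bx)=\sum_i(2x_i-x_i^2)$, which is largest at the indicator of that support. In a regular undirected network, counting link weights shows that an independent set has at most $n/2$ members, with equality exactly when its complement is independent. In a connected bipartite network only the two sides have this property. \qed

\subsection{Proof of Proposition \ref{p:hard}}

We may assume $\tau<1/2$, and we put $c=1-2\tau$. Fix $D\ge3$ with $\tau_D(1+3/D)<\tau$. We use stars with $D$ leaves and a rational link weight $\delta\in[\tau_D/(2D),\tau_D/D)$. The gain $\Gamma$ in \eqref{Gamma} is then rational and positive, and it tends to $0$ as $\delta\uparrow\tau_D/D$.

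All networks below are undirected with $\din_i\le\tau$, so the last sentence of the proposition follows from Proposition~\ref{p:test}. By Lemma~\ref{l:pos}, every maximizer is one of the profiles $\bx^S$, whose positive entries lie in $[c,1]$. By Lemma~\ref{l:id} and \eqref{bounds}, adding worker $i$ to $S$ raises $F(\bx^S)$ by at least $(1-2\din_i)^2-\kappa(\din_i)^2$. Hence \emph{every worker with $\din_i\le1/3$ is active in every maximizer}. We write $\iota(\bH)$ for the independence number of a graph $\bH$.

\medskip
(a) For some $\epsilon_0>0$, it is NP-hard to approximate $\iota(\bH)$ within a factor $1-\epsilon_0$ on graphs of maximum degree three \citep{AK}. Fix $\delta$ with $0<\Gamma<2\delta c^2$, and set $\lambda=-\delta$. Given such a graph $\bH$ on $m$ vertices, which we call hubs, form $\bG$ by attaching $D$ new leaves to each hub. Then $|\lambda|\Delta\le\delta(D+3)<\tau$. All leaves are active in any maximizer $\bx=\bx^S$, since $\delta<1/6$.

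Suppose that an active hub $i$ is linked to another active hub. Let $\bz=\bx^{S\setminus\{i\}}$, and compute $\by$ and $\bw$ from $\bz$. The leaves of $i$ have $z_j=p_j=1$, and the neighboring hub has $p_j\ge z_j\ge c$. So both $y_i$ and $w_i$ lie in $[t+\delta c,\tau]$. Lemma~\ref{l:id} and the second case of Lemma~\ref{l:star} give
\[
F(\bx)-F(\bz)\le\bar x(1-2t-2\delta c)-\kappa t\bar y\le\Gamma-2\delta c^2<0,
\]
a contradiction. The active hubs therefore form an independent set. Each hub in an independent set adds exactly $\Gamma$ to the value $mD$ of the leaves, so
\[
V=mD+\Gamma\,\iota(\bH).
\]
Since $\iota(\bH)\ge m/4$, an estimate of $V$ with relative error $\epsilon$ gives an estimate of $\iota(\bH)$ with relative error at most $\epsilon(1+4D/\Gamma)$. The constants $D$ and $\Gamma$ do not depend on $\bH$, which proves the claim.

\medskip
(b) Given a graph $\bH$ on $\{1,\dots,m\}$ and an integer $1\le k\le m$, it is coNP-hard to decide whether $\iota(\bH)<k$. For $\bb=(b_0,\dots,b_m)\in\{0,1\}^{m+1}$, write $\bar b_i=1-b_i$ and define
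\[
P(\bb)=2(2\bar b_0-1)\sum_{i=1}^m\bar b_i-2\sum_{\text{links } ij\text{ of }\bH}\bar b_i\bar b_j-(2k-1)\bar b_0 .
\]
Then $P(\one)=0$, and $P(\bb)\le-2$ for all other $\bb$ with $\bar b_0=0$. A set of vertices contains an independent set at least as large as its size minus its number of links. So the maximum of $P$ subject to $\bar b_0=1$ is $2\iota(\bH)-2k+1$. It follows that $P(\bb)\le-1$ for all $\bb\ne\one$ if $\iota(\bH)<k$, and that $\max P\ge1$ otherwise. We now build a network whose profits reproduce $P$.

Let $\bA_0$ consist of $m+1$ disjoint stars, with hubs $0,\dots,m$, and one extra isolated worker. We will take $\lambda=-1$ and $\bG=\bA_0+\theta\bB$, where $\bB$ is symmetric and nonnegative with zero diagonal. Let $S(\bb)$ contain all non-hubs and the hubs with $b_i=1$. Define $f_{\bb}(\theta)=\one'\bQ_{S(\bb)}^{-1}\one$, the value of the stationary profile on $S(\bb)$. With dots denoting derivatives in $\theta$,
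\[
f_{\bb}(0)=(m+1)D+1+\Gamma\sum_ib_i,\qquad \dot f_{\bb}(0)=-\bx'\dot\bQ_{S(\bb)}\bx=-2\,\bp'\bB\bx,
\]
where $\bx$ and $\bp$ are evaluated at $\theta=0$.

In the notation of Lemma~\ref{l:star}, a link of unit weight in $\bB$ between $i$ and $j$ contributes $-\langle\bv_i,\bv_j\rangle$ to $\dot f_{\bb}(0)$, where $\langle\bv_i,\bv_j\rangle:=2(p_ix_j+p_jx_i)$. Let $\bar\bv\in[c,1]^2$ be the vector of an active hub. Hub $i$ has vector $b_i\bar\bv$, its leaves have $\one-b_i\delta\bK\bar\bv$, and the extra worker has $\one$. For hubs $i\ne j$, three kinds of link are therefore available:
\[
\begin{array}{lll}
\text{hub } i\text{ to hub } j: & -J_1b_ib_j, & J_1=\langle\bar\bv,\bar\bv\rangle,\\
\text{hub } i\text{ to the extra worker}: & -J_2b_i, & J_2=\langle\bar\bv,\one\rangle,\\
\text{hub } i\text{ to a leaf of hub } j: & -J_2b_i+J_3b_ib_j,\quad & J_3=\delta\langle\bar\bv,\bK\bar\bv\rangle .
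\end{array}
\]
The numbers $J_1,J_2,J_3$ are rational and lie in $[4\delta c^2,4]$, so they are bounded away from zero uniformly in $\delta$. Match each quadratic term of $P$ with a link of the first or third kind, according to its sign. Then add links of the second kind to obtain
\[
\dot f_{\bb}(0)=P(\bb)-P(\zero)-M\sum_ib_i .
\]
Their weights are nonnegative if the integer $M$ is large enough. We can choose $M$ independently of $\delta$, with $M$ and all entries of $\bB$ bounded by a polynomial in $m$.

Set $\theta=\Gamma/M$. Suppose that the row sums of $\theta\bB$ are at most $\min\{1/6,\tau-\tau_D\}$. Then $\din_i\le\tau$ for all workers, and $\din_i\le1/3$ for non-hubs, so $V=\max_{\bb}f_{\bb}(\theta)$. Write $\bQ=\bQ_{S(\bb)}$. Throughout $[0,\theta]$ we have $\|\bx\|^2\le n$ and, in the spectral norm, $\|\bQ^{-1}\|\le1/c$, $\|\dot\bQ\|\le3\|\bB\|$ and $\|\ddot\bQ\|\le2\|\bB\|^2$. Hence
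\[
|\ddot f_{\bb}|=\big|2\bx'\dot\bQ\bQ^{-1}\dot\bQ\bx-\bx'\ddot\bQ\bx\big|\le20n\|\bB\|^2/c .
\]
By Taylor's theorem, $f_{\bb}(\theta)$ equals a constant plus $\theta P(\bb)$, up to an error of at most $10n\|\bB\|^2\theta^2/c$.

If $\Gamma$ is below a suitable inverse polynomial in $m$, the condition on row sums holds and the error is below $\theta/2$. Since $\Gamma$ is a fixed smooth function of $\delta$ that changes sign at $\tau_D/D$, bisection finds such a rational $\delta$ in polynomial time. Then $\bb=\one$ maximizes $f_{\bb}(\theta)$ if and only if $\iota(\bH)<k$. The value $f_{\one}(\theta)$ is that of the centrality rule, so the reduction is complete. \qed

\subsection{Proof of Proposition \ref{p:bip}}

For bounded random variables, write $\eta\preceq\zeta$ if $\E f(\eta)\le\E f(\zeta)$ for all convex $f$. Let $U$ be uniform on $(0,1)$, and let $q_\xi$ be the quantile function of $\xi$. We use three classical facts.
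\begin{enumerate}[label=(F\arabic*)]
\item If $\eta\preceq\zeta$, the two can be coupled so that $\E[\zeta\mid\eta]=\eta$ \citep{Str}.
\item For $a_j\ge0$ and any joint law of the $\xi_j$, we have $\sum_ja_j\xi_j\preceq\sum_ja_jq_{\xi_j}(U)$ \citep{MN}.
\item For nondecreasing $f$ and $g$, we have $\E[f(\xi)g(\zeta)]\ge\E[f(q_\xi(U))\,g(q_\zeta(1-U))]$ \citep[Chapter X]{HLP}.
\end{enumerate}

A \emph{relaxed plan} gives, for each worker $i$, the law of a random effort and exposure $(\xi_i,\eta_i)\in[0,2]\times\mathbb R_+$ such that
\begin{equation}\label{relax}
\eta_i\preceq\zeta_i:=\sum_ja_{ij}q_j(U),\qquad\text{where } q_j:=q_{\xi_j}.
\end{equation}
Its value is $\sum_i\E\phi(\xi_i,\eta_i)$. Any maximizer of $F$ defines a deterministic relaxed plan of value $V$.

\begin{lemma}\label{l:relax}
On a bipartite network, the largest value of a relaxed plan is $V$. Given a plan of value $V$, set $x_i(u)=q_i(u)$ for $i\in L$ and $x_i(u)=q_i(1-u)$ for $i\in R$. Then $\bx(u)$ maximizes $F$ for almost every $u$.
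\end{lemma}

\begin{proof}
Constraint \eqref{relax} forces $\eta_i\le2\din_i$, so all the laws live on a fixed compact set. The constraint is preserved under weak limits, because quantile functions then converge almost everywhere. The value is upper semicontinuous, so an optimal plan exists. Fix any optimal plan. By (F1), for each $i$ we can construct $(\xi_i,\eta_i,U)$ on one probability space so that
\[
\E[\zeta_i\mid\xi_i,\eta_i]=\eta_i .
\]
To do so, draw $\zeta_i$ given $\eta_i$ independently of $\xi_i$, and then draw $U$ given $\zeta_i$.

\emph{Step 1: $\xi_i\le1$ almost surely.} Replace every $\xi_i$ by $\min\{\xi_i,1\}$, and every $\eta_i$ by
\[
\E\Big[\sum_ja_{ij}\min\{q_j(U),1\}\ \Big|\ \xi_i,\eta_i\Big]\le\eta_i .
\]
The result is a relaxed plan by Jensen's inequality. The function $\phi$ is nonincreasing in $y$ and strictly decreasing in $x$ for $x\ge1$. So the value would rise if some $\xi_i$ exceeded $1$ with positive probability.

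\emph{Step 2: $\eta_i=\zeta_i$ almost surely on $\{\xi_i>0\}$.} Fix $i$. Let $\theta=\xi_i/(2+4\din_i)\in[0,1]$ and $h=\theta(\zeta_i-\eta_i)$. Then $|h|\le\xi_i/2$ and $\E[h\mid\xi_i,\eta_i]=0$. Replace $(\xi_i,\eta_i)$ by $(\xi_i-h,\eta_i+h)$. The new effort lies in $[0,2]$ and is positive exactly when the old one is. The new exposure is nonnegative.

We check \eqref{relax}. The variable $\zeta_i$ is unchanged, since $a_{ii}=0$. For convex $f$,
\[
\E f(\eta_i+h)\le\E\big[(1-\theta)f(\eta_i)+\theta f(\zeta_i)\big]\le\E f(\zeta_i),
\]
where the second step is Jensen's inequality conditional on $(\xi_i,\eta_i)$. Next, $\xi_i\preceq\xi_i-h$. By (F1), there is a copy of $\xi_i-h$ whose conditional mean given $U$ is $q_i(U)$. Put this copy in place of $q_i(U)$ in $\zeta_\ell$, and apply Jensen's inequality and then (F2). This shows that each $\zeta_\ell$ with $\ell\ne i$ rises in the convex order, so the other constraints still hold.

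On $\{\xi_i>0\}$ the function $\phi$ is quadratic, and the terms linear in $h$ have mean zero. The value therefore changes by $\E[-h^2+2h^2-\kappa h^2]=(1-\kappa)\E h^2$. By optimality $h=0$ almost surely, as claimed.

\emph{Step 3: removing the randomization.} Since $\phi(0,y)=0$, Step 2 gives $\E\phi(\xi_i,\eta_i)=\E\phi(\xi_i,\zeta_i)$. The quantile function of $\zeta_i$ is $\sum_ja_{ij}q_j$. Applying (F3) to the products $xy$ and $1_{\{x>0\}}y^2$ in $\phi$ gives
\[
\E\phi(\xi_i,\zeta_i)\le\int_0^1\phi\Big(q_i(u),\sum_ja_{ij}q_j(1-u)\Big)du=\int_0^1\phi\big(x_i(u),(\bA\bx(u))_i\big)\,du .
\]
The equality holds because every link joins $L$ to $R$; for $i\in R$ we substitute $1-u$ for $u$. Summing over $i$, the optimal value is at most $\int_0^1F(\bx(u))\,du\le V$. It is also at least $V$, and both claims follow.
\end{proof}

(a) We first approximate $V$ and then construct a contract. For a positive integer $m$, let $\Omega=\{0,1/m,\dots,1\}^2$. Consider the following linear program. Its variables are a probability vector $\nu_i$ on $\Omega$ for each $i$ and, for each ordered pair $i\ne j$, a probability vector $\mu_{ij}$ on $\Omega^2$ with marginals $\nu_i$ and $\nu_j$. It maximizes $\sum_i\sum_\omega\phi(\omega_1,\omega_2)\nu_i(\omega)$ subject to
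\[
\sum_{j\ne i}a_{ij}\sum_{\tilde\omega}\tilde\omega_1\,\mu_{ij}(\omega,\tilde\omega)\le\omega_2\,\nu_i(\omega)\qquad\text{for all } i\text{ and all }\omega\text{ with }\omega_1>0 .
\]
Let $\hat V$ be its value and put $\gamma=6n/m$. We claim that $V-\gamma\le\hat V\le V$.

For the lower bound, take a maximizer $\bx$. Active workers have $x_i+(\bA\bx)_i\le1$ by stationarity. Round their efforts down and their exposures up to the grid, and assign $(0,0)$ to idle workers. The corresponding point masses are feasible. A worker whose effort is rounded to zero loses at most $2/m$. Any other active worker loses at most $6/m$, because $|\partial_x\phi|\le2$ and $|\partial_y\phi|\le4$ on $(0,1]\times[0,1]$.

For the upper bound, take a feasible solution. For each $i$, draw $\omega$ from $\nu_i$, and then draw each $\omega^j$ from $\mu_{ij}$ conditional on $\omega$. Set $\xi_i=\omega_1$ and $\eta_i=\E[\sum_{j\ne i}a_{ij}\omega^j_1\mid\omega]$. By Jensen's inequality and (F2), this is a relaxed plan. It has $\eta_i\le\omega_2$ whenever $\xi_i>0$, so its value is at least that of the feasible solution. Lemma~\ref{l:relax} gives $\hat V\le V$.

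Every subnetwork $\bG_S$ is bipartite, so the same bounds hold for its values $V(S)$ and $\hat V(S)$. Take $m=\lceil6n(n+1)/\epsilon\rceil$. Start from $S=N$, and delete a worker $i$ as long as there is one with $\hat V(S\setminus\{i\})\ge\hat V(S)-\gamma$. This requires $O(n^2)$ linear programs of polynomial size. Since $V\ge1$, the final set satisfies
\[
V(S)\ge\hat V(N)-n\gamma\ge V-(n+1)\gamma\ge(1-\epsilon)V .
\]
For every $i\in S$ we also have $V(S\setminus\{i\})\le\hat V(S\setminus\{i\})+\gamma<\hat V(S)\le V(S)$. Hence every optimal contract on $\bG_S$ keeps all of $S$ active. By Proposition~\ref{p:structure}, its incentives are $\bW_S\bC_S'\one$ and it has a unique equilibrium. Offer this contract to $S$ and nothing to the other workers, who are then idle in any equilibrium.

\medskip
(b) Let $\bx$ maximize $F$, and let $\pi$ be uniformly distributed on the group of automorphisms that preserve each side. Set $\xi_i=x_{\pi(i)}$ and $\eta_i=(\bA\bx)_{\pi(i)}=\sum_ja_{ij}\xi_j$. By (F2) this is a relaxed plan, and its value is $V$. Workers in the same orbit are on the same side and have the same quantile function. So the maximizers $\bx(u)$ of Lemma~\ref{l:relax} are invariant under the group, as are the contracts that implement them. \qed

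\subsection{Proof of Proposition \ref{p:mis}}

Let $\delta=|\lambda|$ and $\iota=\iota(\bG)$. The theorem of \citet{MS} states that $\bx'(\bI+\bG)\bx\ge(\one'\bx)^2/\iota$ for all $\bx\ge\zero$. If $\bx$ has support $S$, then
\[
\sum_{i\in S}(\bG\bx)_i^2\ge\sum_{i,j\in S}g_{ij}x_j^2=\sum_{i,j\in S}g_{ij}\frac{x_i^2+x_j^2}2\ge\bx'\bG\bx .
\]
Hence $F(\bx)\le2\,\one'\bx-\bx'\bx-(2\delta+\kappa\delta^2)\,\bx'\bG\bx$. For $\delta>\tau_1$ we have $2\delta+\kappa\delta^2>1$. If $S$ is not independent, it follows that $F(\bx)<2\,\one'\bx-(\one'\bx)^2/\iota\le\iota$. If $S$ is independent, then $F(\bx)=\sum_i(2x_i-x_i^2)\le\iota$, with equality exactly when $\bx$ is the indicator of a maximum independent set. The last claim is Proposition~\ref{p:range}(b) with $\Delta=1$. \qed

\end{document}
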